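# Summation to the least term for nonlinear differential systems: a short proof of the Costin–Kruskal theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costin and Kruskal determined which solutions of a generic nonlinear system, near an irregular singularity of rank one, lie within the least term of the optimally truncated formal solution. They also bounded the truncation error of every series in the transseries. Their proof rests on the resurgence theory of such systems. We give a proof that never examines a singularity in the Borel plane. It uses Cauchy's formula, two contraction mappings and one estimate for Euler's series, and it also yields Berry smoothing. Two clauses of the printed theorem are false as written. We prove the corrected statement under the original hypotheses and give a counterexample to both clauses.

## 1. The theorem

### Setting

The prepared systems of [CK] have the form

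$$y'+(\Lambda+B/x)\,y=g(x,y),\qquad \Lambda=\operatorname{diag}(\lambda_j),\quad B=\operatorname{diag}(\beta_j),\quad y\in\mathbb C^n. \tag{1}$$

Here $g$ is analytic at $(\infty,0)$, and both $g(x,0)$ and $g_y(x,0)$ are $O(x^{-2})$. The nonresonance hypotheses of [CK] say that the $\lambda_j$ are nonzero, that those in any open half-plane are $\mathbb Z$-independent, and that the associated Stokes directions are distinct.

Put $E_j=e^{-\lambda_jx}x^{-\beta_j}$. Fix a ray $\arg x=\xi$, write $r=|x|$, and let $J=\{j:\operatorname{Re}(\lambda_je^{i\xi})>0\}$. Equation (1) has the formal transseries solution

$$\sum_{k\in\mathbb N^J}C^kE^k\tilde y_k,\qquad \tilde y_k=\sum_{l\ge0}a_{k,l}x^{-l},$$

with $\tilde y_0=O(x^{-2})$ and $\tilde y_{e_j}=e_j+O(x^{-1})$. A superscript $[N]$ denotes truncation after the term $x^{-N}$.

The Borel transform of $\tilde h=\sum_{l\ge1}a_lx^{-l}$ is $\hat h(p)=\sum a_lp^{l-1}/(l-1)!$. The series is *summable in direction* $\theta$ if $\hat h$ is holomorphic, with at most exponential growth, on the union of a disc about $0$ and a sector about $\arg p=\theta$. Its sum is then the Laplace transform of $\hat h$. Polynomial terms are summed to themselves.

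We use the following textbook facts [S].

- Summable series are stable under products, differentiation and substitution in analytic functions. Summation respects these operations, and sums in neighbouring summable directions continue each other.
- A series summable in all but finitely many directions has *lateral sums* $h^\pm$ on the ray $\arg x=\xi$, taken in the directions $-\xi\pm0$. On each closed subsector of $|\arg x-\xi|<\pi/2$, both are asymptotic to $\tilde h$, and the *jump* $h^+-h^-$ is $O(e^{-\varepsilon|x|})$ for some $\varepsilon>0$.

We call the finitely many rays with nonzero jump *Stokes rays*, and put $h^{\rm av}=\frac12(h^++h^-)$.

The theorem concerns Costin's *balanced sum* $y_k^{\rm ba}$ [C], which here coincides with Écalle's median sum. It is the Laplace transform of an average of continuations of $\hat y_k$. We take its definition as given and use only two properties.

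**(B1)** $y_k^{\rm ba}\sim\tilde y_k$, and $\sum C^kE^ky_k^{\rm ba}$ solves (1) as a formal power series in $C$.

**(B2)** If $\hat y_k$ has radius of convergence $\rho<\infty$, then near the ray $y_k^{\rm ba}-y_k^{\rm av}=O(e^{-\sigma r})$ for some $\sigma>\rho$.

Property (B1) says that balanced summation is a summation method. Property (B2) holds because the average is the half-sum of the two lateral continuations until the second singular point is reached. The remark ending Section 4 gives a form of the theorem that needs neither property.

### Statement

**Theorem 1.** Assume the hypotheses of [CK], and let $r\to\infty$.

**(i)** Suppose $\tilde y_0$ diverges, and scale $x$ so that $\hat y_0$ has radius of convergence $1$. Let $\ell(r)=|a_{0,r}|r^{-r}$. A solution $y$ on the ray satisfies

$$y(x)-\tilde y_0^{[r]}(x)=O(\ell(r)),\qquad x=re^{i\xi},\ r\in\mathbb N, \tag{2}$$

if and only if $y=\sum_{k\in\mathbb N^J}C^kE^ky_k^{\rm ba}$, where $C_j=0$ for every $j$ such that $E_j(x)$ is not $O(\ell(r))$.

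**(ii)** Let $k\in\mathbb N^J$ and suppose $\tilde y_k$ diverges. There are $\rho>0$, $b\in\mathbb R$ and $q\in\mathbb N$ such that

$$A_N=\Gamma(N)\rho^{-N}N^b(\log N)^q \tag{3}$$

is the exact order of its coefficients: $0<\limsup|a_{k,N}|/A_N<\infty$. For each fixed $\kappa>0$ and $N=\kappa r+O(1)$, on the ray,

$$y_k^{\rm ba}(x)-\tilde y_k^{[N]}(x)=O(A_Nr^{-N}).$$

For $k=0$ we have $q=0$ and $|a_{0,N}|\asymp A_N$.

**(iii)** Normalize as in [CK, §2.2], so that for $k=0$ we have $\rho=\lambda_1=1$ and $b=-\operatorname{Re}\beta_1$. Take the sums on the positive axis, where $y_0^+-y_0^-=S_1E_1(e_1+O(1/x))$ for a constant $S_1$. For fixed real $\Omega$ and $x=re^{i\Omega/\sqrt r}$, $r\in\mathbb N$,

$$y_0^{\rm ba}(x)-\tilde y_0^{[r]}(x)=E_1(x)\Big(\tfrac12S_1\operatorname{erf}(\Omega/\sqrt2)\,e_1+O(r^{-1/2})\Big).$$

Parts (i) and (ii), with $\kappa=1$, are the main theorem of [CK], their Theorem 2. Part (iii) is their Theorem 3. As there, convergent series are set aside as trivial.

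There are two corrections, both shown to be necessary in Section 5.

- The printed (i) asks that $C_j=0$ whenever $|\lambda_j|=1$. This agrees with our condition when all $|\lambda_j|=1$ and the $\operatorname{Re}\beta_j$ are equal, as for scalar equations and Painlevé I.
- The printed (ii) has $|a_{k,r}|$ in place of $A_r$. The two agree when $|a_{k,N}|\asymp A_N$, but infinitely many $a_{k,N}$ can vanish.

### Previous work and what is new

The only proof I know in this generality is that of [CK]. It imports from [C] the continuation of the Borel transforms to a Riemann surface, their expansions at the singular points, the resurgence relations, and estimates in algebras of distributions. It then estimates double contour integrals by steepest descent. The higher series are treated in a closing remark.

Representing a remainder by a Cauchy–Heine (Stieltjes) integral is a known method for narrower problems. Boyd [Bo] and Olde Daalhuis and Olver [OO] used it for special functions and second-order linear equations; see also [N]. For Painlevé I it gives the late coefficients of the first two series [GIKM]. Olde Daalhuis [OD] developed hyperasymptotics for particular nonlinear equations. The error-function law is Berry's [Be], and Olver [O] proved it for the model integral used below. The summability and convergence statements in Section 3 are known in substance [Br, C, I], but we prove them.

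What is new is a short, complete argument for general systems and all their transseries components. Three observations make it short.

1. Only the leading form of each jump matters, and freezing its amplitude reduces the problem to Euler's series.
2. One lemma on exponentially close solutions gives both the jumps and the classification in (i).
3. Up to a power of $x$, each $\tilde y_k$ is a block of the *principal* series of a larger system of the form (1). So the higher series need no separate analysis.

Part (ii) also extends [CK] to every $\kappa$. This includes $\kappa=\rho$, where the least term of $\tilde y_k$ actually lies.

The one further result we quote is a case of Levinson's theorem [E, Theorem 1.3.1].

**(L)** If $v'=-(\Lambda+B/x+O(x^{-2}))v$ on a ray, with $\Lambda$ and $B$ any diagonal matrices, then $v=\sum_jc_jE_j(e_j+o(1))$ for some constants $c_j$.

Its dichotomy hypothesis holds because each $|E_i/E_j|$ is eventually monotone. Note that such a sum has norm $\asymp\max_j|c_jE_j|$.

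## 2. From jumps to remainders

Call a vector series $\tilde h=\sum_{l\ge1}a_lx^{-l}$ *tame* if it is summable in all but finitely many directions and, in a sector about each Stokes ray,

$$h^+-h^-=e^{-\omega x}P(x),\qquad P(x)=x^b(\log x)^q\Big(\sum_sc_sx^{i\tau_s}+o(1)\Big). \tag{4}$$

Here $\omega x>0$ on the ray, $b\in\mathbb R$ and $q\in\mathbb N$. The sum is finite and nonempty, the vectors $c_s$ are nonzero, and the $\tau_s$ are real and distinct. The *dominant* jumps are those for which $(-|\omega|,b,q)$ is lexicographically largest.

**Proposition 2.** Let $\tilde h$ be tame and divergent. Define $A_N$ by (3) from the dominant jumps, with $\rho=|\omega|$. Then $0<\limsup|a_N|/A_N<\infty$. On every ray, for $N=\kappa r+O(1)$,

$$h^{\rm av}(x)-\tilde h^{[N]}(x)=O(A_Nr^{-N}).$$

**Proof.** *Step 1: Cauchy's formula.* Off the Stokes rays, let $h(x)$ be the common value of the lateral sums for the ray through $x$. For large $R$, this function is holomorphic in $|x|\ge R$ cut along the Stokes rays, and is uniformly asymptotic to $\tilde h$. Adding Cauchy's formulas for the sectors gives

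$$h(x)=\int\frac{d\mu(t)}{x-t},$$

where $2\pi i\,d\mu$ is $h\,dt$ on the counterclockwise circle $|t|=R$ and $(h^+-h^-)\,dt$ on the outward Stokes rays. Expanding the kernel as a finite geometric series gives

$$a_N=\int t^{N-1}d\mu(t),\qquad h(x)-\tilde h^{[N]}(x)=\int\Big(\frac tx\Big)^N\frac{d\mu(t)}{x-t}. \tag{5}$$

The circle contributes $O(R^N)$ to $a_N$. Since $\tilde h$ diverges, there is at least one Stokes ray.

*Step 2: the coefficients.* On a Stokes ray put $t=Nu/\omega$. Then $t^{N-1}e^{-\omega t}dt$ is $\Gamma(N)\omega^{-N}$ times the probability measure proportional to $u^{N-1}e^{-Nu}du$. As $N\to\infty$ this measure concentrates at $u=1$, and its moments of each fixed real order stay bounded. Hence (4) gives

$$\int|t|^{N-1}d|\mu|=O(A_N) \tag{6}$$

and

$$\int t^{N-1}\phi(t/N)\,d\mu=A_N\Big(\sum_sd_s\zeta_s^NN^{i\tau_s}\phi(\zeta_s/\rho)+o(1)\Big), \tag{7}$$

for any $\phi$ that is bounded and continuous near $0$ and on the Stokes rays. Here $s$ runs over the terms of all dominant jumps, $\zeta_s=\rho/\omega$ has modulus one, and $d_s$ is a nonzero multiple of $c_s$.

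Take $\phi=1$. The pairs $(\zeta_s,\tau_s)$ are distinct. For $|\zeta|=1$, the partial sums of $\sum\zeta^NN^{i\tau-1}$ are bounded unless $(\zeta,\tau)=(1,0)$. Therefore

$$\frac1{\log M}\sum_{2\le N\le M}\frac{|a_N|^2}{NA_N^2}\longrightarrow\sum_s|d_s|^2>0.$$

Together with (6), this proves the assertion about the coefficients.

*Step 3: ordinary rays.* If $x$ is not on a Stokes ray, then $t/(x-t)$ is bounded on the support of $\mu$, uniformly for large $r$. The remainder estimate follows from (5) and (6).

*Step 4: freezing the amplitude.* Now let $x$ lie in a thin sector about a Stokes ray, which we rotate to the positive axis. The rest of $\mu$ contributes $O(A_Nr^{-N})$, as in Step 3. Let $\omega$, $P$ and $W(t)=t^b(\log t)^q$ refer to this ray. For $t\ge R$,

$$\frac{P(t)-P(x)}{t-x}=O\Big(\frac{W(t)+W(r)}t\Big).$$

For $|t-x|\le r/2$ this is Cauchy's estimate for $P'$. Otherwise it follows from $t\le3|t-x|$.

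Since $r\asymp N$, replacing $P(t)$ by $P(x)$ in the remainder (5) therefore costs $O(A_Nr^{-N})$, by the computation behind (6). Extending the integral down to $t=0$ costs less. We obtain $P(x)T_N(\omega x)$, where

$$T_N(z)=\frac1{2\pi i}\int_0^\infty\Big(\frac tz\Big)^N\frac{e^{-t}\,dt}{z-t}$$

is the remainder of Euler's series divided by $2\pi i$. The jump of $T_N$ is $e^{-z}$, so $h(x)$ and $P(x)T_N(\omega x)$ have the same jump. Removing half of it from each gives, uniformly in the thin sector,

$$h^{\rm av}(x)-\tilde h^{[N]}(x)=P(x)T_N^{\rm av}(\omega x)+O(A_Nr^{-N}). \tag{8}$$

By Plemelj's formula and the substitution $t=zs$,

$$T_N^{\rm av}(z)=\frac1{2\pi i}\,\mathrm{PV}\!\int_0^\infty\frac{F(s)}{1-s}\,ds,\qquad F(s)=s^Ne^{-zs}. \tag{9}$$

This holds for $z>0$, and then for $\operatorname{Re}z>0$ by analyticity.

*Step 5: Euler's series.* By (8), it remains to show that

$$T_N^{\rm av}(z)=O(\Gamma(N)z^{-N})\qquad\text{for } z=\omega r. \tag{10}$$

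Fix a small $\eta>0$. The part $|s-1|\ge\eta$ of (9) is bounded by a constant times $\int_0^\infty F(s)\,ds/s=\Gamma(N)z^{-N}$. The remaining part of the principal value is

$$\int_0^\eta\frac{F(1-u)-F(1+u)}u\,du.$$

If $\kappa\ne\omega$, the maximum of $F$ is at $N/z\to\kappa/\omega\ne1$. For small $\eta$, the derivative $F'$ on $[1-\eta,1+\eta]$ is then exponentially smaller than $\Gamma(N)z^{-N}$, and (10) follows.

If $\kappa=\omega$, then $N=z+O(1)$ and

$$\log F(1\pm u)=-z-zu^2/2+O(u+zu^3).$$

So the integrand is $O\big((1+zu^2)e^{-z-zu^2/4}\big)$, and the integral is $O(e^{-z}z^{-1/2})$. By Stirling's formula this is (10). ∎

## 3. Formal solutions are tame

In this section $\Lambda$ and $B$ in (1) are **arbitrary** diagonal matrices. Zero and repeated eigenvalues are allowed. We assume only that a power series solution $\tilde y_0=O(x^{-2})$ is given.

The series $\sum_{k\in\mathbb N^n}C^kE^ky_k$ solves (1) formally in $C$ when $y_0$ solves (1) and, for $k\ne0$,

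$$y_k'+\Big(\Lambda-k\cdot\lambda+\frac{B-k\cdot\beta}x\Big)y_k=g_y(x,y_0)y_k+t_k. \tag{11}$$

Here $t_k$ is a polynomial in the $y_m$ with $0<m<k$ (componentwise order), with coefficients analytic in $(1/x,y_0)$. In particular $t_{e_j}=0$.

**Lemma 3.** Equations (11) have solutions $\tilde y_k\in\mathbb C((x^{-1}))^n[\log x]$ with $\tilde y_{e_j}=e_j+o(1)$. The series $\tilde y_0$, and the coefficient of each power of $\log x$ in each $\tilde y_k$, are summable in all but finitely many directions.

**Proof.** *Formal solutions.* Insert $\sum_lv_l(\log x)x^{-l}$ in (11), with polynomials $v_l$. Let $\alpha_i+\gamma_i/x$ be the diagonal entries on the left. Since $g_y(x,\tilde y_0)=O(x^{-2})$, row $i$ prescribes

$$\alpha_iv_{l,i}\quad(\text{if }\alpha_i\ne0),\qquad v_{l,i}'+(\gamma_i-l)v_{l,i}\quad(\text{if }\alpha_i=0)$$

in terms of $t_k$ and the $v_{l'}$ with $l'<l$. These equations are solvable in polynomials. The degree rises only when $l=\gamma_i$, so it stays bounded. For $k=e_j$ we start with $v_0=e_j$.

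*Summability.* We treat $\tilde y_0$ first, and then proceed by induction on $k$ and downward induction on the power of $\log x$. The series $\tilde z$ in question satisfies either (1), or a linear equation with diagonal left side as in (11) and right side $g_y(x,\tilde y_0)z+\tilde h$, with $\tilde h$ already treated. In both cases write the diagonal part as $\alpha+\gamma/x$. Exclude the directions of the nonzero $\alpha_i$ and those excluded earlier, and let $\theta$ be any other direction.

Take an integer $M\ge2$ exceeding all $\operatorname{Re}\gamma_i$, and write $\tilde z=\tilde z^{[M+2]}+x^{-M}w$. Then

$$w'+\big(\alpha+(\gamma-M)/x\big)w=x^{-2}H(x,w),$$

where $H$ is either analytic at $(\infty,0)$, or affine in $w$ with summable coefficients in $\mathbb C[[x^{-1}]]$. Equivalently,

$$w=\mathcal K\big(x^{-1}H(x,w)\big),\qquad \mathcal K=\big(\partial_x+\alpha+(\gamma-M)/x\big)^{-1}\circ x^{-1}. \tag{12}$$

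This determines $w\in x^{-1}\mathbb C[[x^{-1}]]^n$ term by term.

Let $D$ be the union of a small disc about $0$ and a thin sector about $\theta$. Consider the series without constant term whose Borel transforms are holomorphic on $D$ and have finite norm

$$\|w\|=\frac{2\pi}\nu\sup_{p\in D}\,(1+\nu^2|p|^2)e^{-\nu|p|}\,|\hat w(p)|.$$

Norms of this kind are standard; see [BD]. These series form a Banach algebra, because products become convolutions and

$$\int_{\mathbb R}\frac{dt}{(1+t^2)(1+(s-t)^2)}=\frac{2\pi}{4+s^2}.$$

A fixed series whose transform is exponentially bounded on $D$ has norm $O(1/\nu)$ as $\nu\to\infty$. In particular $\|x^{-1}\|=O(1/\nu)$.

The diagonal operator $\mathcal K$ is bounded uniformly for large $\nu$. If $\alpha_i\ne0$, then $(\partial_x+\alpha_i)^{-1}$ multiplies $\hat w$ by the bounded function $(\alpha_i-p)^{-1}$, and the term in $1/x$ is a small perturbation. If $\alpha_i=0$, then $\mathcal K$ sends $x^{-l}$ to $-x^{-l}/(l+M-\gamma_i)$. Thus it acts by

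$$\hat w(p)\mapsto-\int_0^1s^{M-\gamma_i}\hat w(sp)\,ds,$$

which has norm at most $1$ because the weight decreases with $|p|$.

For large $\nu$, the factor $x^{-1}$ therefore makes (12) a contraction of a small ball. Its fixed point is the given $w$, which is thus summable in direction $\theta$. ∎

**Lemma 4.** Let $V$ be a ray or a closed sector on which the $E_j$, $j\in J$, decay exponentially. Let $y_k$, $k\in\mathbb N^J$, solve (1) for $k=0$ and (11) for $k\neq0$, for large $x\in V$. Suppose that $y_0=O(x^{-2})$, that $y_{e_j}\to e_j$, and that each $y_k$ grows at most polynomially.

**(a)** For every $C\in\mathbb C^J$, the series $y(x;C)=\sum C^kE^ky_k$ converges absolutely, for large $x\in V$, to a solution of (1). For any $K$, its tail $\sum_{|k|\ge m}$ is $O(e^{-K|x|})$ once $m$ is large. Moreover,

$$y(x;C+C')-y(x;C)=\sum_jC_j'E_j(e_j+o(1)). \tag{13}$$

**(b)** If $V$ is a ray and $J$ contains all the exponentially decaying $E_j$, then every solution exponentially close to $y_0$ equals $y(\cdot\,;C)$ for some $C$.

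**Proof.** (a) Write (1) as $y'=f(x,y)$, and let $L$ be a Lipschitz constant for $f$ near $(\infty,0)$. The functions $u_k=E^ky_k$, $k\ne0$, solve linear equations, so they extend to a common domain.

Take $K>2L$ and put $\Pi=\sum_{|k|<m}C^ku_k$. If $m$ is large, then $u_k=O(e^{-K|x|})$ for each $k$ with $|k|\ge m$. Taylor's formula for $f$ at $y_0$ gives $\Pi'-f(x,\Pi)=O(e^{-K|x|})$, because the terms of degree below $m$ in $C$ cancel. This is uniform for $C$ in any fixed polydisc.

Consider the map

$$w\mapsto-\int_x^\infty\big(f(t,\Pi+w)-\Pi'\big)\,dt,$$

with radial integration, in the norm $\sup_{|x|\ge R}e^{K|x|}|w|$. For large $R$ it contracts a ball, with ratio $L/K<1/2$. Its fixed point gives a solution $\Pi+w$ that is holomorphic in $C$ on the polydisc.

The Taylor coefficients $u_k^*$ of this solution satisfy the same equations as the $u_k$. By Cauchy's inequalities, $v=u_k^*-u_k$ is $O(e^{-K|x|})$. If the earlier coefficients agree, then $|v'|\le L|v|$, and Gronwall's inequality forces $v=0$ since $K>L$. By induction, $\sum C^ku_k$ is the Taylor series of $\Pi+w$. This proves convergence and the tail bound.

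To prove (13), take $K$ so large that the tails are $o(E_j)$ for all $j\in J$. Each of the finitely many remaining nonzero terms $((C+C')^k-C^k)E^ky_k$ contains a factor $E_j$ with $C'_j\ne0$. It is $o(E_j)$ unless $k=e_j$.

(b) Let $y$ be such a solution and take any $C$. Both $y$ and $y(\cdot\,;C)$ are $O(x^{-2})$, so their difference solves a linear system as in (L). Thus

$$y-y(\cdot\,;C)=\sum_jC_j'E_j(e_j+o(1)),$$

and $C'\in\mathbb C^J$ because the difference is exponentially small. If $C'\ne0$, replace $C$ by $C+C'$. By (13), the new difference is of strictly smaller order. A nonzero difference has the order of one of the $n$ functions $|E_j|$, so after at most $n$ steps the difference is zero. ∎

By Lemma 3, Lemma 4 applies to the lateral sums $y_k^-$ on any ray. Write $y^-(x;C)$ for the resulting family.

**Proposition 5.** On each ray, $y_0^+=y^-(\cdot\,;S)$ for a vector $S$ with $S_j=0$ unless $\lambda_jx>0$ on the ray. Every block of components of $\tilde y_0$ is tame.

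**Proof.** Rotate the ray to the positive axis. Lemma 4(b) gives $y_0^+=y^-(\cdot\,;S)$, with $\operatorname{Re}\lambda_j>0$ whenever $S_j\ne0$. By Lemma 4(a) and analytic continuation, the identity persists on closed subsectors of

$$U=\{x:\operatorname{Re}x>0,\ \ \operatorname{Re}(\lambda_jx)>0\text{ whenever }S_j\ne0\}.$$

There $|y_0^+-y_0^-|\asymp\max|S_jE_j|$, by (13).

Suppose some $\lambda_j$ with $S_j\ne0$ is not real. Then $U$ has an edge inside $\operatorname{Re}x>0$, and on rays near that edge the jump decays at an arbitrarily small exponential rate. This contradicts its uniform exponential decay on closed subsectors of $\operatorname{Re}x>0$. The first assertion follows.

Now group the terms of

$$y_0^+-y_0^-=\sum_{k\ne0}S^kE^ky_k^-$$

by the value of $\omega=k\cdot\lambda>0$. Only finitely many terms have $\omega$ below any given bound. The coefficient of $e^{-\omega x}$ is a finite sum of terms $x^\gamma(\log x)^q\varphi^-(x)$, where $\varphi^-$ is the lateral sum of a Laurent series $\tilde\varphi$. Merge the terms having the same $q$ and the same $\gamma$ modulo $\mathbb Z$, and restrict to the given block.

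If all the resulting $\tilde\varphi$ vanish, the jump of the block is zero. Otherwise take the least $\omega$ for which some $\tilde\varphi\ne0$, and keep the largest terms in its coefficient. By the tail bound of Lemma 4(a), the later groups are exponentially smaller. This gives (4). ∎

## 4. Proof of Theorem 1

**Part (ii).** For $0\le m\le k$ put $z_m=x^{-2|m|}y_m$. Equations (1) and (11) become

$$z_m'+\Big(\Lambda-m\cdot\lambda+\frac{B-m\cdot\beta+2|m|}x\Big)z_m=[C^m]\,g\Big(x,\sum_{l\le k}C^lz_l\Big),$$

where $[C^m]$ extracts a Taylor coefficient. The right sides are analytic in $1/x$ and $Z=(z_m)_{m\le k}$. Their values and first $Z$-derivatives at $Z=0$ are $O(x^{-2})$. So this is a system of the form (1), and it has the formal solution $(x^{-2|m|}\tilde y_m)_{m\le k}=O(x^{-2})$.

By Proposition 5, the block $x^{-2|k|}\tilde y_k$ is tame, and hence so is $\tilde y_k-a_{k,0}$. Proposition 2 gives the order $A_N$ and the error estimate for $y_k^{\rm av}$. In particular, $\rho$ is the radius of convergence of $\hat y_k$. Since $N!/(\rho r)^N\ge e^{-\rho r}$, the difference in (B2) is $o(A_Nr^{-N})$. So the estimate also holds for $y_k^{\rm ba}$.

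Let $k=0$. By nonresonance, each ray corresponds to at most one $\lambda_j$, and the jump there is $S_jE_j(e_j+O(1/x))$. Thus $q=0$, and the $d_s$ in (7) are multiples of distinct basis vectors. They cannot cancel, so $|a_{0,N}|\asymp A_N$.

**Part (i).** By (ii), $\ell(r)\asymp e^{-r}r^{b-1/2}$ and $y_0^{\rm ba}$ satisfies (2). So (2) is equivalent to $y-y_0^{\rm ba}=O(\ell(r))$ for integer $r$.

If this holds, Gronwall's inequality on the intervals $[r,r+1]$ shows that $y-y_0^{\rm ba}$ is exponentially small along the whole ray. By (B1) and Lemma 4(b), $y=\sum C^kE^ky_k^{\rm ba}$ for some $C$.

For any solution of this form, (13) gives $|y-y_0^{\rm ba}|\asymp\max_j|C_jE_j|$. Hence (2) holds exactly when every $C_jE_j$ is $O(\ell(r))$.

**Part (iii).** Apply (8) and (B2) with $\omega=1$, $N=r$ and $P=S_1x^{-\beta_1}(e_1+O(1/x))$. For $x=re^{i\Omega/\sqrt r}$ we have $A_rr^{-r}\asymp r^{-1/2}|E_1(x)|$. So it suffices to show that $G(z)=e^zT_r^{\rm av}(z)$ satisfies

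$$G(x)=\tfrac12\operatorname{erf}(\Omega/\sqrt2)+O(r^{-1/2}).$$

By (10), $G(r)=O(r^{-1/2})$. Differentiating under the integral in (9) cancels the pole and gives $G'(z)=r!\,e^zz^{-r-1}/(2\pi i)$. By Stirling's formula, for bounded real $u$,

$$\frac d{du}G\big(re^{iu/\sqrt r}\big)=\frac{e^{-u^2/2}}{\sqrt{2\pi}}+O(r^{-1/2}).$$

Integrate from $0$ to $\Omega$. ∎

**Remark.** The balanced average can be removed from the theorem altogether. Parts (ii) and (iii) were proved for $y_k^{\rm av}$ without (B1) or (B2). With $S$ as in Proposition 5, the solution $y^-(\cdot\,;S/2)$ differs from $y_0^{\rm av}$ only in terms of degree at least two in $S$. These are $O(e^{-\sigma r})$ for every $\sigma<2$. The proof of (i), applied to the family $y^-$, then shows that the solutions satisfying (2) are exactly the $y^-(\cdot\,;C+S/2)$, with $C$ restricted as in (i).

## 5. Why the two corrections are needed

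Consider the system

$$y_1'=-y_1+\frac{y_1}x+x^{-6},\qquad y_2'=-2iy_2+\frac{y_2}x+(y_1+y_3)y_2,\qquad y_3'=y_3+\frac{y_3}x+x^{-6},$$

where the subscripts denote components. It has $\lambda=(1,2i,-1)$ and $\beta=(-1,-1,-1)$, and it satisfies the hypotheses and normalizations of [CK]. Its principal series is

$$\tilde y_0=\big(\tilde u(x),\,0,\,-\tilde u(-x)\big),\qquad \tilde u=\sum_{N\ge6}\frac{N!}{6!}x^{-N},$$

so $\ell(r)\asymp e^{-r}\sqrt r$.

**The condition in (i).** Take a ray with $0<\operatorname{Re}(2ie^{i\xi})<1$, and $C=(0,1,0)$. The printed condition holds, since $|\lambda_2|\ne1$. But the error has the order of $|E_2|$, which is exponentially larger than $\ell(r)$.

**The bound in (ii).** First consider any divergent $\tilde y_k$ of any system covered by Theorem 1. On an ordinary ray with $N=r$, apply (5) and (7) with $\phi(u)=u/(e^{i\xi}-u)$. The truncation error is

$$A_Nx^{-N}\Big(\sum_s\frac{d_s\zeta_s^{N+1}N^{i\tau_s}}{\rho e^{i\xi}-\zeta_s}+o(1)\Big).$$

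Suppose the $\zeta_s$ are distinct. This holds if the $\beta_j$ are real, since then every $\tau_s=0$. It also holds if all the $\lambda_j$ are $\mathbb Z$-independent, since then $\omega$ determines $\tau_s$.

If $a_{k,N}/A_N\to0$ along a subsequence, pass to a further subsequence on which each $\zeta_s^NN^{i\tau_s}$ converges. The sum above tends to a nonzero rational function of $e^{i\xi}$. So the printed bound $O(|a_{k,r}|r^{-r})$ fails on all but finitely many rays. In these cases, therefore, the printed (ii) is true exactly when $|a_{k,N}|\asymp A_N$, and then Theorem 1 gives it.

In the example,

$$\tilde y_{e_2}=e_2\exp\int_\infty^x\big(\tilde u(t)-\tilde u(-t)\big)\,dt.$$

This series is even, and it diverges because its logarithmic derivative does. Its odd coefficients vanish, so the printed bound fails.

## References

[Be] M. V. Berry, Uniform asymptotic smoothing of Stokes's discontinuities, *Proc. R. Soc. A* 422 (1989), 7–21.

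[BD] P. Bonckaert and P. De Maesschalck, Gevrey normal forms of vector fields with one zero eigenvalue, *J. Math. Anal. Appl.* 344 (2008), 301–321.

[Bo] W. G. C. Boyd, Stieltjes transforms and the Stokes phenomenon, *Proc. R. Soc. A* 429 (1990), 227–246.

[Br] B. L. J. Braaksma, Multisummability of formal power series solutions of nonlinear meromorphic differential equations, *Ann. Inst. Fourier* 42 (1992), 517–540.

[C] O. Costin, On Borel summation and Stokes phenomena for rank-1 nonlinear systems of ordinary differential equations, *Duke Math. J.* 93 (1998), 289–344; arXiv:math/0608408.

[CK] O. Costin and M. D. Kruskal, On optimal truncation of divergent series solutions of nonlinear differential systems; Berry smoothing, *Proc. R. Soc. A* 455 (1999), 1931–1956; arXiv:math/0608410. Quotations and numbering follow the arXiv text.

[E] M. S. P. Eastham, *The Asymptotic Solution of Linear Differential Systems*, Oxford University Press, 1989.

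[GIKM] S. Garoufalidis, A. Its, A. Kapaev and M. Mariño, Asymptotics of the instantons of Painlevé I, arXiv:1002.3634.

[I] M. Iwano, Intégration analytique d'un système d'équations différentielles non linéaires dans le voisinage d'un point singulier, I, *Ann. Mat. Pura Appl.* 44 (1957).

[N] G. Nemes, Dingle's final main rule, Berry's transition, and Howls' conjecture, arXiv:2205.07163.

[O] F. W. J. Olver, Uniform, exponentially improved, asymptotic expansions for the generalized exponential integral, *SIAM J. Math. Anal.* 22 (1991), 1460–1474.

[OD] A. B. Olde Daalhuis, Hyperasymptotics for nonlinear ODEs, I and II, *Proc. R. Soc. A* 461 (2005).

[OO] A. B. Olde Daalhuis and F. W. J. Olver, Exponentially improved asymptotic solutions of ordinary differential equations II. Irregular singularities of rank one, *Proc. R. Soc. A* 445 (1994), 39–56.

[S] D. Sauzin, Introduction to 1-summability and resurgence, arXiv:1405.0356, first part; and Nonlinear analysis with resurgent functions, arXiv:1212.4477, §3.5.
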